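\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}

\begin{document}

\title[The critical bias in translation invariant percolation]{On the critical bias of random walk in translation invariant percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biased random walk on a supercritical i.i.d.\ percolation cluster has positive speed below a critical bias and speed zero above it. Deijfen and H\"aggstr\"om showed that translation invariance alone does not give this picture. We prove that it holds for every translation invariant percolation process on $\Z^d$ that is insertion tolerant and weakly mixing, and we identify the critical bias. No correlation inequality, lattice symmetry or estimate on the supercritical phase is assumed. The result covers the supercritical planar random-cluster model for all $q\ge1$ and the supercritical FK--Ising model in all dimensions. We also show that weak mixing cannot be replaced by exponential decay of correlations: in an example, the speed is positive, then zero, and then positive again as the bias grows.
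\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ be a random configuration of open and closed nearest-neighbour edges of $\Z^d$, $d\geq 2$, with a translation invariant law. Fix a direction $\ell\in\mathbb R^d\setminus\{0\}$. After reflecting and relabelling the axes and rescaling, we may assume $\ell_1=1\ge|\ell_i|$ for all $i$. We call $h(x)=\ell\cdot x$ the \emph{level} of $x$, and edges parallel to $e_1$ \emph{horizontal}. Given a bias $\beta>1$, an open edge $xy$ parallel to $e_i$ receives the conductance
\[
c_{xy}=a_i\,\beta^{\max(h(x),h(y))},
\]
where the constants $a_i>0$ may depend on $\beta$. The walk $(Z_t)_{t\ge0}$ starts at the origin and chooses among the open edges at its position with probabilities proportional to their conductances. At an isolated vertex it does not move. We write $\Pb$ for the joint law of $\omega$ and the walk. The choice $\ell=e_1$, $a_i=1$ gives the walk of Berger et al.\ (2003), and $a_i=\beta^{-|\ell_i|/2}$ gives that of Sznitman (2003).

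Barma and Dhar (1983) predicted that on an i.i.d.\ cluster a single critical bias separates positive speed from speed zero. Berger et al.\ (2003) and Sznitman (2003) treated small and large bias, and Fribergh and Hammond (2014) proved the prediction in full. Their proof uses independence, through regeneration times, together with the theory of the supercritical phase that rests on Grimmett and Marstrand (1990). Recent work related to the shape of traps, by Aoun and Khettabi (2026) and Fribergh and Hammond (2026), also concerns i.i.d.\ percolation.

Less is known under dependence. Axelson-Fisk and H\"aggstr\"om (2009) found a critical bias for a model on the ladder. Deijfen and H\"aggstr\"om (2010) asked whether the Barma--Dhar picture extends to wider classes of percolation processes. They ruled out the class of all translation invariant ones by an example on $\Z^2$ in which the two regimes appear in the opposite order.

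We show that two standard properties, \emph{insertion tolerance} and \emph{weak mixing}, are enough. Distances are measured in the sup norm, and $\La_r=\{x:\|x\|\le r\}$.

\begin{itemize}
\item[(I)] There is $\delta>0$ such that each horizontal edge is open with conditional probability at least $\delta$, given all other edges.
\item[(M)] There are $C,c>0$ such that, for finite edge sets $A,B$ and events $E,F$ determined by $A$ and $B$ respectively,
\[
|\Pb(E\cap F)-\Pb(E)\Pb(F)|\le \Pb(F)\; C\sum_{e\in A}e^{-c\,\mathrm{dist}(e,B)} .
\]
\end{itemize}
Condition (M) holds, for instance, for all finitely dependent processes and for finite-range Gibbs measures in Dobrushin's uniqueness regime.

The critical bias is defined through crossings and traps. Let $A(k,w)$ be the event that an open path in $\{h\ge0\}\cap\La_w$ joins $0$ to $\{h\ge k\}$. Let $w(k)$ be the least integer $w\ge2$ with $\Pb(A(k,w))\ge1/w$; it is finite by (I). The process either does or does not satisfy
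\begin{equation}\tag{C}
\liminf_{k\to\infty}k^{-1}\log w(k)=0 .
\end{equation}
We will see that (C) is automatic if the process percolates and has the symmetries of the lattice.

Call $x$ the \emph{end of a trap of depth $k$} if its cluster in $\{h\ge h(x)-k\}$ contains a vertex of level less than $h(x)-k+1$ and no vertex of level greater than $h(x)$. That cluster is the \emph{trap}. Let $p_k$ be the probability that $0$ is such an end, and put
\[
\zeta=\liminf_{k\to\infty}\,-\frac1k\log p_k ,\qquad
\beta_c=\begin{cases}e^{\zeta}&\text{if (C) holds,}\\ 1&\text{otherwise.}\end{cases}
\]
Thus $\beta_c\in[1,\infty]$. Finally, define ladder times by $U(0)=0$ and
\[
U(n+1)=\min\{t>U(n):h(Z_t)\ge h(Z_{U(n)})+1\}.
\]

\begin{theorem}\label{th:main}
Consider a translation invariant percolation process on $\Z^d$ satisfying {\rm (I)} and {\rm (M)}. Almost surely on $\{0\leftrightarrow\infty\}$,
\[
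\lim_{t\to\infty}\frac{Z_t}{t}=
\begin{cases} v(\beta)&\text{if }1<\beta<\beta_c,\\ 0&\text{if }\beta>\beta_c,\end{cases}
\]
where $v(\beta)$ is deterministic and $\ell\cdot v(\beta)>0$. If $1<\beta_c\le\beta$, then almost surely on the same event
\[
\limsup_{n\to\infty}\frac{\log U(n)}{\log n}=\frac{\log\beta}{\log\beta_c}.
\]
\end{theorem}

\begin{cor}\label{cor:FK}
Consider the random-cluster measure with $p_c(q)<p<1$, where either $d=2$ and $q\ge1$, or $d\ge3$ and $q=2$. For every $\ell$, the conclusion of Theorem \ref{th:main} holds with $1<\beta_c<\infty$.
\end{cor}

The factor $\Pb(F)$ in (M) cannot be dropped. Let (M$'$) be the condition obtained by deleting it.

\begin{theorem}\label{th:example}
Let $d=2$, $\ell=e_1$ and $a_i=1$. There is a translation invariant factor of an i.i.d.\ process that percolates, satisfies {\rm (I)} and {\rm (M$'$)}, and has the following property. For each $\beta>1$, $\ell\cdot Z_t/t$ converges to a constant almost surely on $\{0\leftrightarrow\infty\}$. This constant is positive for $1<\beta<2^{1/11}$, zero for $\beta=4$, and positive for $\beta=2^{12}$.
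\end{theorem}

Theorem \ref{th:main} includes the phase transition theorem of Fribergh and Hammond (2014). It does not include their central limit theorem, and in the exponent it has a limit superior where they have a limit. We do not determine the speed at $\beta_c$.

Several ideas are borrowed. The trap exponent, and the plan of controlling exits from boxes by ignoring the time spent in traps, come from Fribergh and Hammond (2014). Forced straight runs in a mixing environment come from Comets and Zeitouni (2004), and our use of a stationary limit is close to Rassoul-Agha (2003). Hiding a trap behind an entrance that becomes harder to use as $\beta$ grows is the idea of Deijfen and H\"aggstr\"om (2010). The main new step is Lemma \ref{lem:wide}. It derives from (I), (M) and (C) all the geometry that the walk needs, by a local surgery in the spirit of Burton and Keane (1989), and so takes the place of the Grimmett--Marstrand theorem.

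Section \ref{sec:warm} collects tools and settles the case where (C) fails. Section \ref{sec:est} contains the main estimates. Sections \ref{sec:pos} and \ref{sec:zero} treat the two regimes of Theorem \ref{th:main}, and Section \ref{sec:zero} ends with the proof of Corollary \ref{cor:FK}. Section \ref{sec:ex} proves Theorem \ref{th:example}.

\section{A warm-up: crossings}\label{sec:warm}

Constants $c,C$ may depend on the model and on $\beta$, but not on the scales or on $\eps$. A function of $L$ is \emph{negligible} if it is $O(L^{-K})$ for every $K$. We write $\tau_x\omega$ for the configuration seen from $x$, and $P^\omega_x$ for the law of the walk from $x$ in $\omega$. We assume $\theta=\Pb(0\leftrightarrow\infty)>0$.

Let $\sigma$ be a set of $g$ horizontal edges, and let $\omega^\sigma$ be $\omega$ with these edges opened. By (I), for $f\ge0$,
\begin{equation}\label{eq:open}
\E f(\omega)\ge\delta^{g}\,\E f(\omega^\sigma).
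\end{equation}
Condition (M) extends to $[0,1]$-valued functions in place of $E$, to bounded nonnegative functions in place of $F$, and to infinite sets $A$.

Every open edge at the current position is taken with probability at least some $\kappa>0$. At a non-isolated vertex, $\pi(x)=\sum_yc_{xy}$ is comparable to $\beta^{h(x)}$. For finite $D$, let $G_D$ be the Green function of the walk killed on leaving $D$, and let $R_D(x)$ be the effective resistance between $x$ and $D^c$. We use two standard bounds; see Lyons and Peres (2016, Chapters 2 and 13). The first is
\begin{equation}\label{eq:green}
G_D(x,y)\le\pi(y)\min\{R_D(x),R_D(y)\},
\end{equation}
where $R_D(x)$ is at most the resistance of any open path from $x$ to $D^c$. The second is the Varopoulos--Carne bound
\[
P^\omega_0(Z_t=y)\le2\big(\pi(y)/\pi(0)\big)^{1/2}e^{-\|y\|^2/2t}.
\]
By Borel--Cantelli, it gives $\|Z_t\|^2/t\le h(Z_t)\log\beta+C\log t$ for all large $t$, almost surely. Hence, almost surely,
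\begin{equation}\label{eq:VC}
\limsup_{t\to\infty} h(Z_t)/t\le0\quad\text{implies}\quad Z_t/t\to0 .
\end{equation}

Put $Y_n=Z_{U(n)}$, so that $1\le h(Y_{n+1})-h(Y_n)<2$. Let $\mathcal F_n$ be generated by the trajectory up to time $U(n)$. All vertices visited before $U(n)$ have level less than $h(Y_n)$. So the $P^\omega_0$-probability of a given trajectory up to $U(n)$, ending at $x$, depends on finitely many edges. They all lie in $\{h<h(x)+1\}$, and none lies in $\{h\ge h(x)\}$. This allows us to apply (M) and \eqref{eq:open} conditionally on $\mathcal F_n$.

\begin{lemma}\label{lem:cross}
{\rm (a)} If {\rm (C)} holds, then $w(k)=e^{o(k)}$.

{\rm (b)} If {\rm (C)} fails, then $Z_t/t\to0$ almost surely, for every $\beta>1$.

{\rm (c)} If the law of $\omega$ is invariant under the symmetries of the lattice, then {\rm (C)} holds.
\end{lemma}

\begin{proof}
(a) Given $\eps>0$, choose a large $k$ with $w=w(k)\le e^{\eps k}$. Let $g=\lceil C\log w\rceil$ with $C$ large, and let $A_m=A(mk,m(w+g))$. On $A_m$, choose an endpoint $y$ of a crossing with $mk\le h(y)<mk+1$, looking only at edges in $\{0\le h<mk+1\}\cap\La_{m(w+g)}$. By (M), the translate of $A(k,w)$ to $y+ge_1$ has conditional probability at least $1/(2w)$. Neither event involves the segment from $y$ to $y+ge_1$. Opening that segment gives
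\[
\Pb(A_{m+1})\ge\frac{\delta^g}{2w}\,\Pb(A_m)\ge w^{-C}\,\Pb(A_m).
\]
Hence $w(mk)\le e^{C\eps mk}$ for all $m$. Since $w(\cdot)$ is nondecreasing, (a) follows.

(b) Now $w(k)\ge e^{ck}$ for large $k$, so $\Pb(A(k,k^2))\le2e^{-ck}$. If $h(Z_t)\ge\eps t$, then a translate of $A(\lfloor\eps t\rfloor,t)$ occurs at a lowest point of the trajectory, which lies in $\La_t$. Apply Borel--Cantelli and \eqref{eq:VC}.

(c) By symmetry, with probability at least $c\theta$ an open path in $\La_k$ joins $0$ to a vertex $x$ with $x_1=k$ and $\ell_ix_i\ge0$ for all $i$. Then $h(x)\ge k$. A union bound over the lowest point of the path gives $\Pb(A(k,2k))\ge ck^{-d}$.
\end{proof}

From now until the end of the proof of Theorem \ref{th:main}, we assume (C).

\section{The main estimates}\label{sec:est}

\subsection{Wide clusters}

Call $x$ \emph{$(k,R)$-wide} if its cluster in $\{h\ge h(x)\}\cap(x+\La_R)$ reaches distance $R$ from $x$ but does not meet $\{h\ge h(x)+k\}$.

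\begin{lemma}\label{lem:wide}
Let $\eps>0$. For all large $k$ and all integers $R\ge e^{\eps k}$,
\[
\Pb(0\text{ is }(k,R)\text{-wide})\le e^{-k^2}.
\]
\end{lemma}

\begin{proof}
Let $F_r$ be the event that $0$ is $(k,r)$-wide. These events decrease in $r$. Put $w=w(k)$, which is at least $k/d$, and put $s=(k+3)w$ and $g=\lceil C\log w\rceil$ with $C$ large. For large $k$ we have $g\le w$. We claim that, for all $r\geq1$,
\begin{equation}\label{eq:gain}
\Pb(F_r\setminus F_{r+2s})\ge w^{-C}\,\Pb(F_{r+2s}).
\end{equation}
Since $w=e^{o(k)}$, iterating \eqref{eq:gain} about $R/(2s)$ times proves the lemma.

On $F_{r+2s}$, let $K$ be the cluster of $0$ in $\{h\ge0\}\cap\La_{r+2s}$. Choose $z\in K$ to maximize
\[
h(z)-\big|\,\|z\|-r-s\,\big|/w,
\]
breaking ties by a fixed rule. The set $K$ has a vertex of norm $r+s$, and its levels lie in $[0,k)$. Hence $|\,\|z\|-r-s\,|<kw$, and $z+\La_{2w}\subset\La_{r+2s}\setminus\La_r$. By maximality,
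\[
h(y)\le h(z)+\|y-z\|/w\qquad\text{for all }y\in K.
\]
Therefore the set $z+ge_1+(\{h\ge0\}\cap\La_w)$, which lies in $z+\La_{2w}$, has distance at least $(g-3)/d$ from $K$. The value of $K$ is decided by the edges touching it. So by (M), given $K$, the translate of $A(k,w)$ to $z+ge_1$ has probability at least $1/(2w)$.

Let $E_z$ be the event that $F_{r+2s}$ occurs, $z$ is chosen and this translate occurs. Then
\[
\sum_z\Pb(E_z)\ge\Pb(F_{r+2s})/(2w).
\]
Let $\sigma_z$ be the segment from $z$ to $z+ge_1$, and let $E'_z=\{\omega^{\sigma_z}:\omega\in E_z\}$. By \eqref{eq:open}, $\Pb(E'_z)\ge\delta^g\Pb(E_z)$. Opening $\sigma_z$ changes nothing in $\La_r$ and joins $0$ to $\{h\ge k\}$ within $\{h\ge0\}\cap\La_{r+2s}$. Thus $E_z'\subset F_r\setminus F_{r+2s}$.

It remains to bound the overlap of these events. Suppose $\omega\in E'_y\cap E'_z$ with $\|y-z\|>4w$. Follow an open path in $\{h\ge0\}\cap\La_{r+2s}$ from $0$ until it first meets a vertex of $\sigma_y$ or $\sigma_z$, say of $\sigma_z$. This path, the segment $\sigma_z$ and the crossing from $z+ge_1$ join $0$ to $\{h\ge k\}$ without using an edge of $\sigma_y$. They are therefore open in a preimage of $\omega$ in $E_y$, which contradicts $E_y\subset F_{r+2s}$. So each configuration lies in at most $(8w+1)^d$ of the events $E'_z$, and \eqref{eq:gain} follows.
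\end{proof}

We record two deterministic observations.

\begin{itemize}
\item[(W)] Suppose that no vertex of $\La_{2R}$ is $(k+1,R)$-wide, and that $0$ is joined to distance $2R$ within $\{h\ge-k\}$. Then $0$ is joined to $\{h\ge1\}$ within $\{h\ge-k\}\cap\La_{3R}$.
\item[(T)] Suppose that the cluster of $y$ in $\{h\ge h(y)-k\}$ is finite and contains a vertex of level less than $h(y)-k+1$. Then a highest vertex of this cluster is the end of a trap of depth $k$, and that trap is contained in the cluster.
\end{itemize}
For (W), stop the path at distance $2R$ and consider its lowest point, which has distance at least $R$ from one of the two ends. Observation (T) follows from the definition, since one step changes the level by at most $1$.

\subsection{Leaving a slab}

The next proof is a version of the hole-filling argument of Widman (1971).

\begin{lemma}\label{lem:slab}
Let $\eps>0$. For large $m$, the $\Pb$-probability that the walk leaves $\La_{e^{\eps m}}$ before it leaves $S=\{|h|<m\}$ is at most $e^{-m^2}$.
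\end{lemma}

\begin{proof}
Let $R=\lfloor e^{\eps m/(2d+3)}\rfloor$ and $\rho=R^{2d+3}$. By Lemma \ref{lem:wide}, outside an event of probability $e^{-2m^2}$, no vertex of $\La_\rho$ is $(2m,R)$-wide. Fix such an $\omega$. Let $F(x)$ be the probability that the walk from $x$ reaches $S\setminus\La_\rho$ before leaving $S$. Then $F=0$ off $S$, and $F$ is harmonic on $S\cap\La_\rho$. Let $\mathcal E(V)$ be the sum of $c_{xy}(F(x)-F(y))^2$ over the open edges in $V$. Note that $\mathcal E(\La_\rho)\le C\rho^d\beta^m$.

Call $x\in S\cap\La_\rho$ \emph{free} if the translate of $A(2m,R)$ to $x$ occurs. The crossing then ends outside $S$, so Cauchy--Schwarz along it gives
\begin{equation}\label{eq:free}
\beta^{h(x)}F(x)^2\le CR^d\,\mathcal E(x+\La_R).
\end{equation}
A set of non-free vertices of $S\cap\La_\rho$ that is connected by open edges has diameter less than $2R$. Otherwise its lowest vertex would be wide.

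Let $6R\le r\le\rho-4R$. Let $V$ be the union of $S\cap\La_r$ and the components of non-free vertices that meet it, so that $V\subset\La_{r+2R}$. Sum the identity $F(x)\sum_yc_{xy}(F(x)-F(y))=0$ over $x\in V$. Since $F$ vanishes off $S$, we obtain
\[
\mathcal E(\La_r)\le\sum_{x\in V,\ y\in S\setminus V}c_{xy}F(x)(F(y)-F(x)).
\]
Each open edge in this sum has a free endpoint $u$, and $r\le\|u\|\le r+2R+1$. Its term is at most $c_{xy}\big(F(u)^2+(F(x)-F(y))^2\big)$, which is at most $CR^d\mathcal E(u+\La_R)$ by \eqref{eq:free}. Each edge lies in at most $CR^d$ of these boxes. Therefore
\[
\mathcal E(\La_{r-2R})\le CR^{2d}\big(\mathcal E(\La_{r+4R})-\mathcal E(\La_{r-2R})\big).
\]
So the energy grows by a factor $1+cR^{-2d}$ whenever the radius grows by $6R$. It follows that $\mathcal E(\La_{4R})\le C\rho^d\beta^me^{-cR^2}$.

If $F(0)>0$, an open path in $S$ joins $0$ to distance $2R$, and it contains a free vertex. Hence $0$ is joined to $S^c$ within $\La_{3R}$. Cauchy--Schwarz gives $F(0)^2\le CR^d\beta^m\mathcal E(\La_{4R})$, so $F(0)\le e^{-R}$ for large $m$.
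\end{proof}

\subsection{Backtracking}

On $\{U(n)<\infty\}$ put
\[
\Delta_n=U(n+1)-U(n),\qquad J_n=\sup_{U(n)\le t\le U(n+1)}\|Z_t-Y_n\|,
\]
and set both to $0$ otherwise.

\begin{lemma}\label{lem:first}
If $\zeta>0$, then $\Pb(J_0>L)$ is negligible.
\end{lemma}

\begin{proof}
It suffices to bound the probability of leaving $\La_L$ before time $U(1)$. Fix $K$, and let $k=\lceil K\log L\rceil$ and $D=\{-2k<h<1\}\cap\La_L$. By Lemma \ref{lem:slab} with $m=2k$, we need only bound the probability of leaving $D$ into $\{h\le-2k\}$.

Outside an event of probability $CL^d(e^{-k^2}+p_k)$, no vertex of $\La_L$ is $(k+1,\lfloor L/3\rfloor)$-wide or the end of a trap of depth $k$. Suppose this is so, and that $0$ is joined to $\{h\le-2k\}$. By (T), the cluster of $0$ in $\{h\ge-k\}$ is not contained in $\La_L$. By (W), $0$ is joined to $\{h\ge1\}$ within $\{h\ge-k\}\cap\La_L$. Hence $R_D(0)\le CL^d\beta^k$.

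Summing \eqref{eq:green} over the vertices of $D$ of level at most $-2k+1$ bounds the exit probability by $CL^{2d}\beta^{-k}$. Since $\zeta>0$ and $K$ is arbitrary, the lemma follows.
\end{proof}

The proofs of Lemmas \ref{lem:slab} and \ref{lem:first} use (I) and (M) only through the conclusion of Lemma \ref{lem:wide}. This will matter in Section \ref{sec:ex}.

\section{Positive speed regime}\label{sec:pos}

Assume $\zeta>0$ in this section. We first show that rare local events remain rare when they are seen from the walk.

\begin{lemma}\label{lem:transfer}
The function $\sup_n\Pb(J_n>L)$ is negligible. Moreover, there is a negligible $r(L)$ such that, for every $n$ and every $[0,1]$-valued function $f$ of the edges in $\La_{L+1}$,
\[
\E[f(\tau_{Y_n}\omega);\,U(n)<\infty]\le L^C\,\E f+r(L).
\]
\end{lemma}

\begin{proof}
Let $\psi_n(L)=\max_{i\le n}\Pb(J_i>L)$ and $N=L^2$. Suppose $n\ge N$ and $J_i\le L^2$ for $n-N\le i<n$. Then $Y_n=Y_{n-N}+z$ for some $z\in\La_{L^4}$ with $h(z)\ge N$. Apply (M), given $\mathcal F_{n-N}$, to each such $z$. For large $L$ this gives
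\begin{equation}\label{eq:back}
\E[f(\tau_{Y_n}\omega);\,U(n)<\infty]\le N\psi_{n-1}(L^2)+CL^{4d}(\E f+e^{-L}).
\end{equation}
For $1\le n<N$, the same bound follows by going back to $Y_0=0$.

Take $f=P^\omega_0(J_0>L)$. By the strong Markov property and Lemma \ref{lem:first},
\[
\psi_n(L)\le L^2\psi_{n-1}(L^2)+r_0(L),
\]
with $r_0$ negligible and independent of $n$. For $K\ge3$, the numbers $M_n=\sup_LL^K\psi_n(L)$ therefore satisfy $M_0<\infty$ and $M_n\le M_{n-1}/2+C_K$. So they are bounded. This proves the first claim, and \eqref{eq:back} gives the second.
\end{proof}

In particular, all $J_n$ are finite almost surely, and $J_n\le\sqrt n$ for large $n$. Up to a null set, $0\leftrightarrow\infty$ if and only if all $U(n)$ are finite.

\begin{lemma}\label{lem:time}
If $\gamma<\zeta/\log\beta$, then $\sup_n\Pb(t<\Delta_n<\infty)\le t^{-\gamma}$ for large $t$.
\end{lemma}

\begin{proof}
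For small $\eps>0$ let
\[
L=\lceil t^\eps\rceil,\qquad k=\lfloor(1-(2d+1)\eps)\log t/\log\beta\rfloor,\qquad D=Y_n+(\La_L\cap\{h<1\}).
\]
By Lemma \ref{lem:transfer}, outside an event of probability $L^Cp_k$ plus a negligible term, $J_n\le L$ and $D$ contains no trap of depth $k$. If $J_n\le L$, then $\Delta_n$ is the time taken to leave $D$.

Suppose that $D$ contains no such trap, and let $y\in D$ be joined to $D^c$. By (T), $y$ is joined to $D^c$ within $\{h\ge h(y)-k\}$, so $\pi(y)R_D(y)\le CL^d\beta^k$. By \eqref{eq:green}, the mean exit time from every such vertex is at most $CL^{2d}\beta^k\le Ct^{1-\eps}$. By the Markov property, the exit time exceeds $t$ with probability at most $2e^{-ct^\eps}$. If $Y_n$ is not joined to $D^c$, then $\Delta_n=\infty$.

Finally, $L^Cp_k\le t^{-\gamma}/2$ for large $t$ if $\eps$ is small enough.
\end{proof}

We turn to the existence of the speed. On $\{0\leftrightarrow\infty\}$, cut the trajectory into the pieces
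\[
\xi_n=(Z_t-Y_n)_{U(n)\le t\le U(n+1)},
\]
which take values in a countable discrete set. Let $\mu$ be the law of $(\xi_n)_{n\ge0}$ given $0\leftrightarrow\infty$, and let $T$ be the shift. We identify a sequence of pieces with the trajectory that it describes.

Let $\Gamma_b$ be the set of trajectories that spend at most $b$ units of time in $\{h\le0\}$ and stay in
\[
W_b=\{x:\|x\|\le b(1+h(x)^+)^2\}.
\]
Since $J_n\le\sqrt n$ eventually and $h(Y_n)\ge n$, we have $\mu(\Gamma_b)\to1$ as $b\to\infty$.

\begin{lemma}\label{lem:restart}
For all $b$ and $\eta>0$ there are $g$ and $\alpha\in(0,1)$ with the following property. If $A\subset\Gamma_b$, if $B$ depends on $\xi_0,\dots,\xi_{n-1}$, and if $\mu(A),\mu(B)\ge\eta$, then $\mu(B\cap T^{-n-g}A)\ge\alpha$.
\end{lemma}

\begin{proof}
Let $f(\omega)=P_0^\omega(A)$. This function depends on the edges touching $W_b$, and $\E f=\theta\mu(A)$. Regard $B$ as an event in $\mathcal F_n$, so that $\Pb(B)\ge\theta\eta$. Put $x=Y_n+ge_1$ and let $\sigma$ be the segment from $Y_n$ to $x$.

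In $\omega^\sigma$ the walk follows $\sigma$ with probability at least $\kappa^g$, and this takes exactly $g$ ladder steps. Opening $\sigma$ affects transition probabilities only at levels up to $h(x)$, and each positive one remains at least $\kappa$. Hence $f(\tau_x\omega^\sigma)\ge\kappa^bf(\tau_x\omega)$. By \eqref{eq:open},
\[
\theta\,\mu(B\cap T^{-n-g}A)\ge\delta^g\kappa^{g+b}\,\E[f(\tau_x\omega);B].
\]
The cross-sections of $W_b$ grow polynomially, so (M) gives
\begin{equation}\label{eq:decouple}
\E[f(\tau_x\omega);B]\ge\Pb(B)\,\E f-o(1)\qquad\text{as }g\to\infty,
\end{equation}
uniformly in $n$, $A$ and $B$. Choose $g$ so that the error is at most $\theta^2\eta^2/2$.
\end{proof}

\begin{prop}\label{prop:LLN}
Under $\mu$, $Z_t/t$ converges almost surely to a constant $v$.

{\rm (a)} If $\sum_t\limsup_n\mu(\Delta_n\ge t)<\infty$, then $\ell\cdot v>0$.

{\rm (b)} If $\sup_t\,t\liminf_n\mu(\Delta_n\ge t)=\infty$, then $v=0$.
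\end{prop}

\begin{proof}
By Lemma \ref{lem:time}, the measures $N^{-1}\sum_{j<N}\mu\circ T^{-j}$ are tight. Let $Q$ be a subsequential limit; it is $T$-invariant. Let $I$ be a Borel set with $T^{-1}I=I$. We claim that $\mu(I)>0$ implies $Q(I)=1$.

Suppose not. Choose $b$, a compact set $A\subset I\cap\Gamma_b$ and $\eta>0$ with $\mu(A)\ge\eta$ and $Q(I^c)\ge3\eta$. Take $g$ and $\alpha$ from Lemma \ref{lem:restart}. Choose $B$, depending on the first $n$ pieces for some $n$, with $Q(B\triangle I^c)<\eta\alpha$.

The set $B$ is open and closed, and $Q(B)>2\eta$. So along the subsequence, eventually at least a fraction $\eta$ of the indices $j<N$ satisfy $\mu(T^{-j}B)\ge\eta$. For each of them, Lemma \ref{lem:restart} gives
\[
\mu\big(T^{-j}(B\cap T^{-n-g}A)\big)\ge\alpha .
\]
The set $B\cap T^{-n-g}A$ is closed, so its $Q$-measure is at least $\eta\alpha$. But it is contained in $B\cap I$, a contradiction.

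Applying the claim to $I$ and $I^c$ shows that $\mu(I)=Q(I)\in\{0,1\}$. Thus $Q$ is ergodic, and the conclusions of its ergodic theorem hold $\mu$-almost surely. In particular $U(n)/n\to E_Q\Delta_0\in[1,\infty]$.

If this limit is finite, then also $Y_n/n\to E_QY_1$ and $\Delta_n/n\to0$. Hence $Z_t/t\to E_QY_1/E_Q\Delta_0$, a vector of positive level. If the limit is infinite, then $Z_t/t\to0$ by \eqref{eq:VC}. Statements (a) and (b) follow because $Q(\Delta_0\ge t)$ lies between the lower and upper limits of $\mu(\Delta_n\ge t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, case $\beta<\beta_c$]
Lemma \ref{lem:time} applies with some $\gamma>1$. Now use Proposition \ref{prop:LLN}(a).
\end{proof}

\section{Zero speed regime}\label{sec:zero}

In this section $0\le\zeta<\infty$, and (C) is still assumed.

\begin{prop}\label{prop:fall}
For each $\eps\in(0,1)$ there are arbitrarily large $k$ such that, for all $n$, on $\{U(n)<\infty\}$,
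\[
\Pb\big(U(n+k^2)\ge U(n)+\beta^ke^{-C\eps k}\mid\mathcal F_n\big)\ge e^{-(\zeta+C\eps)k}.
\]
\end{prop}

\begin{proof}
Take a large $k$ with $p_k\ge e^{-(\zeta+\eps)k}$. Put $R=\lceil e^{\eps k}\rceil$ and $m=Mk$, where the integer $M$ is a large constant. We describe a stay in a trap and a crossing of length about $m$, and then join them. The crossing separates the trap from the past by so much that the error in (M) is small compared with $p_k$.

\emph{Step 1: the trap.} By Lemma \ref{lem:wide} and (W), with probability at least $p_k/2$ the origin is the end of a trap $K\subset\La_R$ of depth $k$. Let $K_0=K\cap\{h<-k+1\}$. Every open edge leaving $K$ starts in $K_0$. The effective conductance between $K_0$ and $0$ equals
\[
\sum_{z\in K_0}\pi(z)P^\omega_z(\text{the walk hits $0$ before it returns to }K_0).
\]
It is at least $cR^{-d}\beta^{-k}$, by considering one path in $K$, and at most $CR^d\beta^{-k}$.

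By the lower bound, from some $z\in K_0$ the walk reaches $0$ through $K\setminus K_0$ with probability at least $cR^{-2d}$. By the upper bound, an excursion from $0$ reaches $K_0$ with probability at most $CR^d\beta^{-k}$. So, with probability at least $1/2$, the walk then spends at least $t_k=\lceil c\beta^kR^{-d}\rceil$ units of time in $K\setminus K_0$ before leaving it.

Let $f_2(\omega)$ be the probability that the walk from $0$ lies in $\La_{2R}\cap\{0<h\le k\}$ at all times $1,\dots,t_k$. We have shown that $\sum_{z\in\La_R}f_2(\tau_z\omega)\ge cR^{-2d}$ with probability at least $p_k/2$. By translation invariance, $\E f_2\ge R^{-C}p_k$.

\emph{Step 2: the crossing.} Let $w=w(m)$, which is at most $R$ for large $k$. Let $D=\La_R\cap\{|h|<m\}$. On $A(m,w)$ we have $R_D(0)\le Cw^d$. By \eqref{eq:green}, the walk then leaves $D$ into $\{h\le-m\}$ with probability at most $CR^{2d}\beta^{-m}$, which is below $1/4$ if $M$ is large. By Lemma \ref{lem:slab}, it follows that with probability at least $1/(2w)$ the event $A(m,w)$ occurs and the walk leaves $D$ into $\{h\ge m\}$.

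Decompose such a trajectory at the last time its level is minimal, say at the vertex $z$. Since $h(z)\le0$, \eqref{eq:green} gives $G_D(0,z)\le Cw^d$ on $A(m,w)$. There are at most $R^C$ choices for $z$ and the exit point. By translation invariance, some $y\in\La_{3R}$ with $m\le h(y)\le2m+1$ therefore satisfies $\E f_1\ge R^{-C}$, where $f_1(\omega)$ is the probability that the walk from $0$ reaches $y$ with all intermediate positions in $\La_{3R}\cap\{0<h<h(y)\}$.

\emph{Step 3: joining them.} Condition on $\mathcal F_n$. Let $g=\lceil C\log R\rceil$ with $C$ large, and put
\[
x_1=Y_n+ge_1,\qquad x_2=x_1+y,\qquad x_3=x_2+ge_1 .
\]
The edges that determine $f_2(\tau_{x_3}\omega)$ have distance at least $m/d$ from those on which the past depends. If $M$ is large, (M) shows that this function has conditional mean at least $\E f_2/2$. The edges that determine $f_1(\tau_{x_1}\omega)$ have distance at least $(g-2)/d$ from both of these sets. A second application of (M) gives
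\[
\E[f_1(\tau_{x_1}\omega)f_2(\tau_{x_3}\omega)\mid\mathcal F_n]\ge\tfrac14\,\E f_1\,\E f_2 .
\]

Open the segments from $Y_n$ to $x_1$ and from $x_2$ to $x_3$. For the trajectories counted by $f_1$ and $f_2$, this affects only the first step. So, with conditional probability at least
\[
(\delta\kappa)^{2g}\kappa^2\,\E f_1\,\E f_2/4\ge R^{-C}p_k,
\]
the walk follows the first segment, the crossing and the second segment, and then stays in the trap. During all this time its level is at most $h(Y_n)+2g+2m+k+1$, which is less than $h(Y_n)+k^2$. Hence $U(n+k^2)\ge U(n)+t_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, remaining cases]
If (C) fails, use Lemma \ref{lem:cross}(b). Otherwise apply Proposition \ref{prop:fall} at $n=0,k^2,2k^2,\dots$. The strong law for bounded martingale differences gives, almost surely,
\[
\liminf_{n\to\infty}U(n)/n\ge k^{-2}\beta^ke^{-(\zeta+2C\eps)k}.
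\]
If $\log\beta>\zeta$ and $\eps$ is small, the right side is unbounded in $k$. Hence $U(n)/n\to\infty$, and \eqref{eq:VC} gives $Z_t/t\to0$.

Now let $1<\beta_c\le\beta$. For $k$ as in Proposition \ref{prop:fall} and $n=k^2\lceil ke^{(\zeta+C\eps)k}\rceil$, we have $U(n)\ge\beta^ke^{-C\eps k}$ with probability at least $1-e^{-k}$. By Borel--Cantelli, and since $\eps$ is arbitrary, the limit superior in the theorem is at least $\log\beta/\zeta$.

Conversely, let $0<\gamma<\zeta/\log\beta\le1$. Lemma \ref{lem:time} gives
\[
E_\mu U(n)^\gamma\le\sum_{i<n}E_\mu\Delta_i^\gamma\le C_\gamma n .
\]
Markov's inequality and Borel--Cantelli along powers of $2$ show that the limit superior is at most $1/\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FK}]
Given all other edges, each edge is open with probability between $p/(p+q(1-p))$ and $p$. This gives (I). It also gives $p_k\ge e^{-Ck}$, by considering an isolated horizontal segment, so $\zeta<\infty$. Condition (C) holds by Lemma \ref{lem:cross}(c).

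For $d=2$, dual connectivities decay exponentially when $p>p_c(q)$ (Beffara and Duminil-Copin, 2012), and this implies (M) (Alexander, 1998). For $d\ge3$ and $q=2$, Duminil-Copin et al.\ (2020, Corollary 1.4) prove that
\[
|\Pb(E\cap F)-\Pb(E)\Pb(F)|\le e^{-cn}\Pb(E)\Pb(F)
\]
when $E$ depends on the edges in $\La_n$ and $F$ on the other edges than those in $\La_{2n}$. Thus conditioning $B$ to be all open or all closed changes the probability that $e$ is open by at most $Ce^{-c\,\mathrm{dist}(e,B)}$. Every conditioning on $B$ lies stochastically between these two, so a monotone coupling yields (M).

It remains to show $\zeta>0$. With probability at least $1-Ce^{-cn}$, the box $\La_n$ contains a cluster that touches all its faces and contains every open path of diameter at least $n$ in the box. For $d=2$ this is a standard consequence of the dual decay. For $d\ge3$ it follows from Pisztora (1996) and Bodineau (2005).

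Let $n=\lfloor k/(2d)\rfloor$, and suppose that the boxes $jne_1+\La_n$, $0\le j\le d$, all have this property. They lie in $\{h\ge-k\}$, and their large clusters are joined to each other. A trap of depth $k$ ending at $0$ would contain a path from $0$ to distance $n$. It would therefore reach the right face of the last box, where $h>0$, which is impossible. Hence $p_k\le Ce^{-ck}$.
\end{proof}

\section{A construction with decaying correlations}\label{sec:ex}

We now prove Theorem \ref{th:example}. Here $d=2$, $\ell=e_1$ and $a_i=1$, so $Y_n$ lies in column $n$.

\subsection{The process}

Independently, each vertex $a$ carries a \emph{seed} of size $j\ge1$ with probability $2^{-j-1}$, and no seed with probability $1/2$. The \emph{territory} of this seed is
\[
a+\{(x,y):0\le x\le14j,\ |y|\le14x\}.
\]
It has diameter at most $400j$. A seed is \emph{kept} if its territory meets that of no other seed in the same column or further left. Kept territories are disjoint.

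Start with all edges open. For each kept seed, in coordinates centred at it, close edges as follows.
\begin{itemize}
\item The \emph{wall} occupies the rows $-12j-1\le y\le-1$. In these rows, close the horizontal edges between columns $j$ and $2j$. Also close all vertical edges touching the \emph{interior} of the wall, that is, the vertices of these rows with $j<x<2j$.
\item The \emph{tunnel} is $\{2j\le x\le13j,\ y=-12j-1\}$. Close all vertical edges touching it, except the one to its \emph{mouth} $(2j,-12j)$. Close the edge leading right from its last vertex.
\end{itemize}
All these edges lie in the territory. The \emph{chamber} is the rectangle $\{2j\le x\le13j,\ -12j\le y\le-1\}$, which sits behind the wall and above the tunnel.

Finally, \emph{sprinkle}: open each horizontal edge independently with probability $\delta=2^{-132}$. This ensures (I).

From a vertex outside all wall interiors and tunnels there is an infinite open path that only goes right and up. It goes right, except that it climbs the left face of each wall it meets. We call it the \emph{escape path}. In particular $\theta>0$.

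Let $S(x)$ be the largest $j$ such that a seed of size $j$ lies within distance $j^3$ of $x$, or $0$ if there is none. Then $\Pb(S(0)\ge j)\le Ce^{-cj}$.

A seed is \emph{relevant} to a vertex $z$ if its territory contains $z$ or meets a territory that does. The edges at $z$ are determined by the relevant seeds and the sprinkling. If $j^*$ is the larger size in such a chain of at most two seeds, then the chain lies within distance $800j^*$ of $z$. Consequently, for large $L$, if $S(x)\le L$ then all seeds relevant to $x+\La_{L+1}$ have size at most $L$ and lie in $x+\La_{L^2}$.

\begin{lemma}\label{lem:ex1}
The process satisfies {\rm (M$'$)}, the conclusion of Lemma \ref{lem:wide}, and $\zeta\ge(\log2)/11$.
\end{lemma}

\begin{proof}
For $e\in A$ let $r_e=\mathrm{dist}(e,B)$, and let $x_e$ be an endpoint of $e$. We may assume that all $r_e$ are large. Let $V$ be the union of the boxes $x_e+\La_{r_e/2}$. Suppose $S(x_e)<r_e/2000$ for all $e\in A$. Then the bound on chains shows that all seeds relevant to $A$ lie in $V$, and that none relevant to $B$ does. So, outside an event of probability $C\sum_ee^{-cr_e}$, the configurations on $A$ and $B$ agree with two independent ones. This gives (M$'$).

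Let $R\ge e^{\eps k}$ and suppose $S(0)\le\sqrt R$. Then all territories meeting $\La_R$ belong to seeds of size at most $\sqrt R$. An open path from $0$ to distance $R$ contains, within its initial part in $\La_{C\sqrt R}$, a vertex outside wall interiors and tunnels. The escape path from there gains $k$ levels within distance $Ck\sqrt R$. So $0$ is not $(k,R)$-wide, and $\Pb(S(0)>\sqrt R)\le e^{-k^2}$ for large $k$.

The end of a trap has its right edge closed, and it cannot lie on the left face of a wall. If it lies in a wall interior, the trap is a segment of $k$ sprinkled edges. Otherwise it is the last vertex of a tunnel, and $11j>k$. Hence $p_k\le\delta^k+C2^{-k/11}$.
\end{proof}

Lemmas \ref{lem:slab} and \ref{lem:first} therefore hold for this process.

\begin{lemma}\label{lem:ex2}
The conclusions of Lemmas \ref{lem:transfer}--\ref{lem:restart} and Proposition \ref{prop:LLN} hold for this process. Moreover, $\sup_n\Pb(U(n)<\infty,\ S(Y_n)>L)$ is negligible.
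\end{lemma}

\begin{proof}
The seeds in columns $n,n+1,\dots$, and the sprinkling to the right of column $n$, are jointly independent of the other seeds and the trajectory up to $U(n)$.

Put $J'_n=\max(J_n,S(Y_n))$ on $\{U(n)<\infty\}$, and $J_n'=0$ otherwise. Let $\psi_n(L)=\max_{i\le n}\Pb(J'_i>L)$. Let $f$ be a $[0,1]$-valued function of the seeds and sprinkling in $\La_{L^6}$. Going back $N=L^6+1$ ladder steps as in \eqref{eq:back}, with independence in place of (M), gives
\begin{equation}\label{eq:back2}
\E[f\text{ seen from }Y_n;\ U(n)<\infty]\le N\psi_n(L^2)+L^C\,\E f .
\end{equation}

Let $\omega'$ be built from the seeds in $\La_{L^6}$ only. It agrees with $\omega$ on $\La_{L+1}$ when $S(0)\le L$. Take $f=1$ if a seed of some size $j\in(L,L^2]$ lies in $\La_{j^3}$, and $f=P^{\omega'}_0(J_0>L)$ otherwise. Then $\E f$ is negligible. Treating the event $S(Y_n)>L^2$ separately, we get
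\[
\psi_n(L)\le(N+1)\psi_n(L^2)+r_0(L),
\]
with $r_0$ negligible and independent of $n$.

For fixed $n$, the function $\psi_n$ is negligible, by induction on $n$ and a union bound over the position of $Y_n$. So for $K\ge8$ the number $M_n=\sup_LL^K\psi_n(L)$ is finite and satisfies $M_n\le M_n/2+C_K$. Thus $\sup_n\psi_n$ is negligible. With \eqref{eq:back2} and $\omega'$, this gives Lemma \ref{lem:transfer}, and Lemma \ref{lem:time} follows as before.

In Lemma \ref{lem:restart}, (M) was used only for \eqref{eq:decouple}. Suppose that a seed left of column $n$ is relevant to a vertex of $Y_n+ge_1+W_b$. Its chain has $28j^*\ge g-b$ and lies within distance $g+b(1+28j^*)^2+800j^*$ of $Y_n$. For large $g$ this forces $S(Y_n)\ge g/40$.

Now resample the seeds and the sprinkling left of column $n$. The new configuration has the law of $\omega$ and is independent of $\mathcal F_n$. It agrees with $\omega$ on the edges touching $Y_n+ge_1+W_b$, unless $S(Y_n)\ge g/40$ before or after the resampling. This has probability $o(1)$ uniformly in $n$, which proves \eqref{eq:decouple}. Proposition \ref{prop:LLN} used only the three lemmas and \eqref{eq:VC}.
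\end{proof}

\subsection{The three regimes}

In a chamber we use coordinates $(u,v)$ centred at the mouth, with $0\le u\le11j$ and $0\le v\le12j-1$.

\begin{proof}[Proof of Theorem \ref{th:example}]
The speed exists by Lemma \ref{lem:ex2}. For $\beta<2^{1/11}$ it is positive by Lemma \ref{lem:time} and Proposition \ref{prop:LLN}(a).

\emph{The case $\beta=4$.} Put $x=Y_n+ge_1$, and consider the cone $x+\{(x',y'):|y'|\le14x'\}$. If the territory of a seed left of column $n$ meets this cone, then $S(Y_n)\ge g/14$, provided $g$ is large. So we can fix $g$ such that, for every $n$, with probability at least $\theta/2$ the time $U(n)$ is finite and no such territory meets the cone.

Given this, the following happen together with probability at least $c2^{-j}$:
\begin{itemize}
\item $x$ carries a seed of size $j$;
\item no other seed in columns $n,\dots,n+g$ has a territory meeting the cone;
\item the segment from $Y_n$ to $x$ is sprinkled, and the edge closing the tunnel of $x$ is not.
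\end{itemize}
The seed at $x$ is then kept. With probability at least $c(4/7)^{2j}$, the walk takes $g+2j+1$ steps to the right and one step down, arriving at $(u,v)=(1,12j-1)$.

Consider
\[
\Phi(u,v)=2^{-u}\sin(\pi u/8)\,(3^{-v}-3^{v-24j}).
\]
It is subharmonic on $\{1\le u\le7,\ 1\le v\le12j-1\}$, because $4\cos(\pi/8)+10/3>7$. It vanishes when $u\in\{0,8\}$ or $v=12j$, and it is at most $1$ when $v=0$. So the walk reaches the row $v=0$ within this strip with probability at least $\Phi(1,12j-1)\ge c3^{-12j}$.

From there, with probability at least $c$, it enters the tunnel, runs to the last vertex and stays in the tunnel for $4^{11j}$ steps. This follows from the gambler's ruin formula. Its arrival at the last vertex is its first visit to that column. Hence
\[
4^{11j}\liminf_n\mu(\Delta_n\ge4^{11j})\ge c\left(\frac{4^{11}\cdot16}{2\cdot49\cdot3^{12}}\right)^j\ge c\,(1.28)^j .
\]
By Proposition \ref{prop:LLN}(b), the speed is zero.

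\emph{The case $\beta=2^{12}$.} Here $\delta=\beta^{-11}$. A wall of size $j$ \emph{leaks} if one of its rows is entirely sprinkled, which has probability at most $13j\beta^{-11j}$.

Suppose that the wall does not leak. Consider the functions $\beta^{-u}$ and $2^{-u}(2/\beta)^v$, extended as constants along the dead ends that sprinkling creates in the wall. Both equal $1$ at the mouth and are superharmonic at the other vertices of the chamber. For the second one, the computation at an interior vertex is
\[
\beta(\tfrac12-1)+(2-1)+(\tfrac2\beta-1)+(\tfrac\beta2-1)\le0,
\]
and along the wall and the floor only positive terms are lost. The first function equals $\beta^{-11j}$ on the right column. The second is at most $2^{11}\beta^{-11j}$ on the top row. So each entry into the chamber from above or from the right reaches the mouth, before leaving in one of these two ways, with probability at most $C\beta^{-11j}$.

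Take $L$, $k$ and $D$ as in Lemma \ref{lem:time}, and let $n\ge14L$. Up to a negligible probability, $S(Y_n)\le L$ and $J_i\le L$ for $n-14L\le i\le n$. Repeat the proof of Lemma \ref{lem:time} with the ends of traps of depth $k$ removed from $D$. It shows that, up to a further negligible probability, $t<\Delta_n<\infty$ forces a visit to such an end in $D$ before time $U(n+1)$.

An end inside a wall requires $k$ consecutive sprinkled edges near $Y_n$. By \eqref{eq:back2}, this has probability at most $L^C\delta^k$ plus a negligible term.

Any other end belongs to the tunnel of a seed of size $j\in(k/11,L]$, located in column $n-14L$ or further right. Put $x=Y_{n-14L}$. From $U(n-14L)$ to $U(n+1)$ the walk stays in $D'=x+\La_{16L^2}$. It starts outside the wall, chamber and tunnel of this seed. Unless the wall leaks, it must therefore reach the mouth after entering the chamber from above or from the right.

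Such entries are made from at most $CL$ vertices $z$. Each has an escape path, so \eqref{eq:green} gives $G_{D'}(x,z)\le CL^4$. Given $\omega$, the walk from $x$ thus reaches the mouth before leaving $D'$ with probability at most $CL^5\beta^{-11j}$, unless the wall leaks.

Sum these bounds, and the indicators of leaks, over the seeds in $x+\La_{20L^2}$ with $k/11<j\le L$. Truncate the sum at $1$ and apply \eqref{eq:back2} at the ladder point $x$. Up to negligible terms, for all $n\ge14L$,
\[
\Pb(t<\Delta_n<\infty)\le L^C\delta^k+L^C\sum_{j>k/11}2^{-j}\beta^{-11j}\le t^{-1-1/132+C\eps}.
\]
For small $\eps$ this is summable in $t$. By Proposition \ref{prop:LLN}(a), the speed is positive.
\end{proof}

\end{document}
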